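\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{Supp}
\newtheorem{exttheo}{Theorem}
\renewcommand{\theexttheo}{\Alph{exttheo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Dispersive estimates with potential and trapping]{Dispersive estimates for wave and Schr\"odinger equations with a potential in trapping exterior domains}
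\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave and Schr\"odinger equations with a potential outside a compact obstacle, with Dirichlet boundary conditions, allowing trapped rays and long-range potentials. For the Schr\"odinger equation and an arbitrary obstacle, global Strichartz estimates are shown to be equivalent to local estimates without potential together with the boundedness of the cut-off resolvent. For the wave equation, they survive the addition of a potential as soon as the cut-off resolvent of the obstacle tends to zero at high energy. This answers two questions of Duyckaerts and Yang. We also construct a smooth trapping obstacle outside which the wave estimates hold, but are destroyed by a nonnegative potential belonging to every $L^r$, $r<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N\ge3$, $K\subset\R^N$ is compact (possibly empty), and $\Omega=\R^N\setminus K$ is connected. For a real potential $V$, let $L_V=-\Delta+V$ be the self-adjoint operator on $L^2(\Omega)$ with form domain $H^1_0(\Omega)$, so that $L_0$ is the Dirichlet Laplacian. We are concerned with the equations
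\begin{align}
\label{wave}
\partial_t^2u+L_Vu&=f,& (u,\partial_tu)_{\restriction t=0}&=(u_0,u_1),\\
\label{LS}
i\partial_t\varphi-L_V\varphi&=\psi,&\varphi_{\restriction t=0}&=\varphi_0.
\end{align}
We write $L^pL^q=L^p(\R,L^q)$, $2^*=\frac{2N}{N-2}$ and $B_R=\{|x|<R\}$. Given a self-adjoint operator $L$, put $P_c=\one_{(0,\infty)}(L)$. For all the operators below this is the projection on the continuous spectrum. We say that $L$ satisfies \eqref{W}, respectively \eqref{S}, for a pair $(p,q)$ with $2<p<\infty$ and $q<\infty$ if
\begin{align}
\tag{W}\label{W}
\|e^{it\sqrt L}P_ch\|_{L^pL^q}&\lesssim\|\sqrt L\,P_ch\|_{L^2},&&\text{where }\tfrac1p+\tfrac Nq=\tfrac N2-1,\\
\tag{S}\label{S}
\|e^{-itL}P_ch\|_{L^pL^q}&\lesssim\|P_ch\|_{L^2},&&\text{where }\tfrac2p+\tfrac Nq=\tfrac N2.
\end{align}
By Duhamel's formula, duality and Lemma \ref{L:CK}, these estimates for $L_V$ give the usual ones for \eqref{wave} and \eqref{LS}:
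\begin{align*}
\|P_cu\|_{L^pL^q}&\lesssim\|\sqrt{L_V}P_cu_0\|_{L^2}+\|P_cu_1\|_{L^2}+\|P_cf\|_{L^1L^2},\\
\|P_c\varphi\|_{L^{p_1}L^{q_1}}&\lesssim\|P_c\varphi_0\|_{L^2}+\|P_c\psi\|_{L^{p_2'}L^{q_2'}}.
\end{align*}

When $V=0$ and $K$ is smooth and strictly convex, \eqref{W} holds by \cite{SS95,SS00,Bu03,Me} and \eqref{S} by \cite{Iv}. For other smooth non-trapping obstacles, \eqref{W} is known in a smaller range \cite{BSS}. Trapping does not always prevent these estimates \cite{BGH}: Lafontaine \cite{La18,La22} proved both outside unions of strictly convex bodies of $\R^3$ satisfying Ikawa's conditions \cite{Ik}. When $K=\emptyset$, we refer to \cite{RS} for short-range potentials and to \cite{Mi} for repulsive long-range ones. The closest earlier result, which combines an obstacle and a potential, is due to Duyckaerts and Yang \cite[Theorems 1.6 and 1.8]{DY}.

\begin{exttheo}
\label{T:DY}
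Suppose that $\partial K$ is $C^2$ and that, for every $\chi\in C_0^\infty(\R^N)$,
\begin{equation}
\label{nontrapping}
\|\chi(L_0-\lambda)^{-1}\chi\|_{L^2\to L^2}\lesssim(1+|\lambda|)^{-1/2},\qquad\im\lambda\ne0.
\end{equation}
Let $V\in C(\overline\Omega)$ be $O(|x|^{-\alpha})$ at infinity, with $\alpha>2$, and such that zero is neither an eigenvalue nor a resonance of $L_V$. If $L_0$ satisfies \eqref{W} or \eqref{S} locally in time, then $L_V$ satisfies the same estimate globally.
\end{exttheo}

The introduction of \cite{DY} ends with two questions. Do the estimates hold with a potential outside several strictly convex bodies, where \eqref{nontrapping} fails? Do they hold outside an obstacle for the long-range potentials of \cite{Mi}? We answer both, and for the Schr\"odinger equation we replace \eqref{nontrapping} by a necessary and sufficient condition. No regularity of $K$ is needed.

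Our first assumption says that $V$ agrees near infinity with a potential that behaves well on $\R^N$.

\begin{assumption}
\label{As:V}
There are $\gamma\in[0,1)$ and $R_0>0$ such that $K\subset B_{R_0}$, $V\in L^{N/\gamma}(\Omega\cap B_{R_0})$, and $V=V_\infty$ outside $B_{R_0}$. Here $V_\infty=V_1+V_2$ is a real potential on $\R^N$ with the following properties.
\begin{enumerate}
\item[(a)] For some $\beta\in(0,1)$, $\ |V_1|+\la x\ra|\nabla V_1|+\la x\ra^2|\nabla^2V_1|+\la x\ra|V_2|\lesssim\la x\ra^{-2\beta}$.
\item[(b)] The operator $L_\infty=-\Delta+V_\infty$ on $\R^N$ satisfies $L_\infty\ge-c_0\Delta$ for some $c_0>0$. For every compactly supported $g\in L^2$, $(L_\infty-\lambda)^{-1}g$ tends to $L_\infty^{-1}g$ in $L^2_\loc$ as $\lambda\to0$, $\im\lambda\neq0$.
\end{enumerate}
\end{assumption}

The case $\gamma=0$ is that of a bounded potential. Note that $L_\infty^{-1}g\in\dot H^1\subset L^{2^*}$. The main examples are the following (see Appendix \ref{A:infinity}).

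\begin{proposition}
\label{P:examples}
Let $V\in L^{N/\gamma}(\Omega\cap B_R)$ for all $R$. Assumption \ref{As:V} holds in the two following cases.
\begin{enumerate}
\item[(SR)] For large $|x|$, $V$ is continuous and $O(|x|^{-\alpha})$, with $\alpha>2$. Then $L_\infty$ can be chosen to satisfy \eqref{W} and \eqref{S} for all pairs.
\item[(LR)] For large $|x|$ and some $\nu\in(0,2)$, $V$ is smooth, $|\partial^\alpha V|\le C_\alpha|x|^{-\nu-|\alpha|}$, $V\gtrsim|x|^{-\nu}$ and $-x\cdot\nabla V\gtrsim|x|^{-\nu}$. Then $L_\infty$ can be chosen to satisfy \eqref{S} for all pairs, and \eqref{W} for $p\ge2^*$.
\end{enumerate}
\end{proposition}

\begin{assumption}
\label{As:zero}
There is no nonzero $v\in L^{2^*}(\Omega)$ such that $(-\Delta+V)v=0$ and $\chi v\in H^1_0(\Omega)$ for all $\chi\in C_0^\infty(\R^N)$.
\end{assumption}

\begin{remark}
\label{R:zero}
In the setting of Theorem \ref{T:DY}, this follows from the hypothesis at zero made there, by Hardy's inequality. It is automatic if $L_V\ge c_0L_0$, in particular if $V\ge0$. Indeed, let $\chi=1$ near $0$ and $\chi_\rho=\chi(\cdot/\rho)$. Testing the equation against $\chi_\rho^2\bar v$ gives $c_0\|\nabla(\chi_\rho v)\|_{L^2}^2\le\|v\nabla\chi_\rho\|_{L^2}^2$, which tends to $0$ as $\rho\to\infty$.
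\end{remark}

The next assumption takes the place of \eqref{nontrapping}.

\begin{assumption}
\label{As:K}
For every ball $B$, uniformly in $0<|\eps|\le1$,
$$\|\one_B(L_0-\mu^2-i\eps)^{-1}\one_B\|_{L^2\to L^2}=o(\mu^{-\gamma})\qquad\text{as }\mu\to+\infty.$$
\end{assumption}

For bounded potentials we thus only ask that the cut-off resolvent tend to zero, at any rate, whereas \eqref{nontrapping} requires the best possible rate $\mu^{-1}$. We begin with the wave equation.

\begin{theorem}
\label{T:wave}
Under Assumptions \ref{As:V}, \ref{As:zero} and \ref{As:K}, if $L_0$ and $L_\infty$ satisfy \eqref{W} for a pair $(p,q)$, then so does $L_V$.
\end{theorem}

Our result for the Schr\"odinger equation applies to every obstacle.

\begin{theorem}
\label{T:LS}
Let Assumptions \ref{As:V} (with $\gamma=0$) and \ref{As:zero} hold, and let $L_\infty$ satisfy \eqref{S} for a pair $(p,q)$. Then $L_V$ satisfies \eqref{S} for this pair if and only if both of the following hold:
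\begin{gather}
\label{local}
\|e^{-itL_0}h\|_{L^p([0,1],L^q(\Omega))}\lesssim\|h\|_{L^2},\\
\label{bounded}
\limsup_{\mu\to+\infty}\ \sup_{0<|\eps|\le1}\|\one_B(L_V-\mu^2-i\eps)^{-1}\one_B\|_{L^2\to L^2}<\infty\quad\text{for every ball }B.
\end{gather}
Moreover, \eqref{bounded} is a consequence of Assumption \ref{As:K}.
\end{theorem}

\begin{remark}
Under \eqref{nontrapping}, the local hypotheses of Theorem \ref{T:DY} imply \eqref{W} for $L_0$ \cite{SS00,Bu03,Me} and \eqref{local} \cite[Proposition 4.3]{DY}. Our two theorems therefore contain Theorem \ref{T:DY}. Taking $V=0$ in Theorem \ref{T:LS}, we also see that \eqref{S} for $L_0$ forces the cut-off resolvent of $L_0$ to be $O(1)$. So Assumption \ref{As:K} with $\gamma=0$ differs from a necessary condition only in asking for $o(1)$.
\end{remark}

Outside a union of strictly convex bodies satisfying Ikawa's conditions, the cut-off resolvent is $O(\mu^{-1}\log\mu)$ \cite{Bu04}. Combining this with \cite{La18} and with the results recalled for one strictly convex body, we obtain the answers to the questions of \cite{DY}.

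\begin{corollary}
Let $K$ be a smooth strictly convex body of $\R^N$, or a finite union of such bodies in $\R^3$ satisfying Ikawa's conditions, as in \cite{La18}. Let $V$ be bounded, satisfy Assumption \ref{As:zero}, and satisfy {\rm(SR)} or {\rm(LR)}. Then $L_V$ satisfies \eqref{S} for all pairs. It satisfies \eqref{W} for all pairs in case {\rm(SR)}, and for $p\ge2^*$ in case {\rm(LR)}.
\end{corollary}

One would like to remove Assumption \ref{As:K} from Theorem \ref{T:wave} altogether. This is impossible for every $\gamma>0$.

\begin{theorem}
\label{T:counter}
Let $N\ge5$. There are a smooth compact obstacle $K$ and a compactly supported potential $V\ge0$, belonging to $L^r(\Omega)$ for all $r<\infty$, such that $L_0$ satisfies \eqref{W} for all $p\ge N+4$, while $L_V$ satisfies \eqref{W} for no pair.
\end{theorem}

As in \cite{SS00,Bu03,ST,DY}, we cut the solution into a part near the obstacle and a part far from it, and we control the errors by Kato's theory \cite{Ka}. With trapping, the local energy estimate near $K$ loses derivatives. However, the commutator produced by the cut-off lives in an annulus surrounding $K$, where nothing is lost. This principle is due to Burq and to Cardoso and Vodev \cite{CV}, and the square-root bound \eqref{sqrt} is in the spirit of Datchev and Vasy \cite{DV}. We prove what we need by a Morawetz identity. The remaining error $Vu$ lies in the trapping region, but it is of lower order and only requires Assumption \ref{As:K}. For the wave equation $V$ is too rough to be differentiated, so we localize in the \emph{time} frequency, which multiplication by $V$ preserves. The necessity of \eqref{bounded} comes from the fact that \eqref{S} forbids concentration of thin spectral clusters; the argument is related to the resolvent characterization of observability \cite{BZ}. In Theorem \ref{T:counter}, the obstacle is an open tube. We use a multiplier parallel to its wall, as in \cite{CSGS}, and the potential confines whispering gallery modes inside it.

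Several questions remain open. We do not know whether Assumption \ref{As:K} can be removed for \emph{bounded} potentials, for either equation: the potential in Theorem \ref{T:counter} has a logarithmic singularity. We do not treat the endpoint $p=2$. Finally, the restriction $p\ge2^*$ for waves in case (LR) comes only from the estimate on $\R^N$ in Proposition \ref{P:examples}.

Section \ref{S:resolvent} contains the resolvent estimates. Theorems \ref{T:wave}, \ref{T:LS} and \ref{T:counter} are proved in Sections \ref{S:wave}, \ref{S:LS} and \ref{S:counter}. Appendix \ref{A:infinity} proves Proposition \ref{P:examples}, and Appendix \ref{A:tools} states three classical lemmas.

\section{The limiting absorption principle for $L_V$}
\label{S:resolvent}

In this section Assumption \ref{As:V} holds. Functions on $\Omega$ are extended by zero, $\|\cdot\|$ denotes the $L^2$ norm or the $L^2\to L^2$ norm, and $R_V(\lambda)=(L_V-\lambda)^{-1}$. Unless stated otherwise, $\lambda=\mu^2+i\eps$ with $\mu\ge0$ and $0<|\eps|\le1$. We fix $R_0<b<c$ and put $A=\{b<|x|<c\}$. We also fix $\chi\in C_0^\infty(B_c)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_b}$, and put $\theta=1-\chi$. Since $b$ and $c$ are arbitrary, our estimates hold for all balls and all such annuli.

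Let $\zeta\in C_0^\infty(\R^N)$ be real and $E=\supp\zeta$. Testing $L_Vu$ against $\zeta^2\bar u$, and using that $V$ is infinitesimally form bounded, gives Caccioppoli's inequality
\begin{equation}
\label{cacc}
\|\nabla(\zeta u)\|^2\lesssim\|u\|_{L^2(E)}^2+\|u\|_{L^2(E)}\|L_Vu\|_{L^2(E)}.
\end{equation}
By the H\"older and Sobolev inequalities,
\begin{equation}
\label{Vchi}
\|V\chi u\|\lesssim\|\chi u\|^{1-\gamma}\|\nabla(\chi u)\|^{\gamma}.
\end{equation}
Finally, for real $\phi$ and $Mu=2\nabla\phi\cdot\nabla u+(\Delta\phi)u$, we have the Morawetz identity
\begin{equation}
\label{morawetz}
\re\la(-\Delta+V_1)u,Mu\ra=\int2\nabla^2\phi(\nabla u,\nabla\bar u)-\Big(\frac12\Delta^2\phi+\nabla\phi\cdot\nabla V_1\Big)|u|^2
\end{equation}
when $\phi$ vanishes near $K$. The number $\la u,Mu\ra$ is purely imaginary, and its modulus is at most $2\|\nabla\phi\|_{L^\infty}\|u\|\|\nabla u\|$.

\subsection{An estimate away from the obstacle}

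For $\rho\ge1$, let $w_\rho=(1+|x|/\rho)^{-1-\beta}$.

\begin{lemma}
\label{L:ext}
Let $\mu_0>0$. There is $d\ge c$ such that, if $\mu\ge\mu_0$, $\rho\ge1$, $f\in L^2$ is supported in $\overline{B_c}$ and $u=R_V(\lambda)f$, then
\begin{equation}
\label{ext}
\int_{|x|>b}w_\rho\big(|\nabla u|^2+\mu^2|u|^2\big)\lesssim\rho\mu|\la f,u\ra|+\|f\|^2+\|u\|_{L^2(B_d)}^2.
\end{equation}
If $\mu_0$ is large, one can take $d=c$.
\end{lemma}

\begin{proof}
Write $r=|x|$ and $w=w_\rho$. All constants are independent of $\rho$. Choose $R_0<a<a'<b$ and a smooth nondecreasing $\zeta$, equal to $0$ on $[0,a]$ and to $1$ on $[a',\infty)$. Let $\phi$ be radial, with $\phi'(r)=\omega(r)=\int_0^r\zeta w$. Then $\nabla^2\phi\ge m:=\min(\omega',\omega/r)$, and $m\gtrsim w$ for $r\ge a'$. We have $\omega\lesssim\min(r,\rho)$, and $\omega\lesssim\omega'$ on $[a,a']$. Hence, for $r\ge a$,
$$\omega\lesssim r^{1+\beta}w,\qquad\omega^2\lesssim m\,r^{2+2\beta}w,\qquad|\Delta\phi|\lesssim r^\beta w,\qquad|\Delta^2\phi|\lesssim r^{\beta-2}w.$$
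On $\{r>a\}$ we have $(-\Delta+V_1)u=f-V_2u+\lambda u$, and we insert this in \eqref{morawetz}. Put
$$G=\|f\|^2+\int_{r>a}r^{-\beta}w|u|^2.$$
By Assumption \ref{As:V}(a), the terms containing $\Delta^2\phi$ and $\nabla V_1$ are $O(G)$, and
$$|\la f-V_2u,Mu\ra|\le\int m|\nabla u|^2+CG.$$
The equation gives $|\eps|\|u\|^2\le|\la f,u\ra|$ and $\|\nabla u\|^2\lesssim\la\mu\ra^2\|u\|^2+|\la f,u\ra|$. Thus
$$|\re\la\lambda u,Mu\ra|\lesssim\rho|\eps|\|u\|\|\nabla u\|\lesssim\rho\la\mu\ra|\la f,u\ra|.$$
Altogether, $\int_{r>a'}w|\nabla u|^2\lesssim\rho\la\mu\ra|\la f,u\ra|+G$.

Next let $\tilde\zeta$ be a smooth cut-off, equal to $0$ for $r\le a'$ and to $1$ for $r\ge b$. Testing the equation against $\tilde\zeta w\bar u$ and taking the real part yields
$$\mu^2\int\tilde\zeta w|u|^2=\int\tilde\zeta w\big(|\nabla u|^2+V|u|^2-\re f\bar u\big)-\frac12\int\Delta(\tilde\zeta w)|u|^2\le\int_{r>a'}w|\nabla u|^2+CG.$$
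So the left side of \eqref{ext} is at most $C_0(\rho\la\mu\ra|\la f,u\ra|+G)$, with $C_0$ independent of $\mu$. Choose $d\ge c$ with $C_0d^{-\beta}\le\mu_0^2/2$, and absorb the part $r>d$ of $G$.
\end{proof}

Put $\|u\|_A=\|\nabla u\|_{L^2(A)}+\mu\|u\|_{L^2(A)}$ and $X=\|u\|_{L^2(B_c)}$. For large $\mu$, taking $\rho=1$ in Lemma \ref{L:ext}, we get
\begin{align}
\label{ext1}
\|u\|_A&\lesssim(\mu\|f\|X)^{1/2}+\|f\|+X&&\text{if }\supp f\subset\overline{B_c},\\
\label{ext2}
\|u\|_A&\lesssim\|f\|+X&&\text{if }\supp f\subset\overline A.
\end{align}
For the second inequality we used $\mu|\la f,u\ra|\le\|f\|\|u\|_A$.

\subsection{Large $\lambda$}

\begin{proposition}
\label{P:large}
Under Assumption \ref{As:K}, $\|\one_{B_c}R_V(\lambda)\one_{B_c}\|=o(\mu^{-\gamma})$ as $\mu\to\infty$, uniformly in $\eps$.
\end{proposition}

\begin{proof}
Let $\eta=\mu^{-1}+\|\one_{B_c}R_0(\lambda)\one_{B_c}\|$, so that $\eta\mu^\gamma\to0$. Apply \eqref{ext1} with $V=0$ and with $\bar\lambda$ in place of $\lambda$. After taking adjoints, this gives
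\begin{equation}
\label{sqrt}
\|\one_{B_c}R_0(\lambda)\one_A\|\lesssim(\eta/\mu)^{1/2}.
\end{equation}
Now let $\supp f\subset\overline{B_c}$ and $u=R_V(\lambda)f$. Then
$$\chi u=R_0(\lambda)\big(\chi f-V\chi u-[\Delta,\chi]u\big).$$
By \eqref{cacc} and \eqref{Vchi}, $\|V\chi u\|\lesssim\mu^\gamma X+\|f\|$. Also $X\le\|\chi u\|+\mu^{-1}\|u\|_A$. Using \eqref{sqrt} and then \eqref{ext1}, we find
$$X\lesssim\eta\|f\|+\eta\mu^\gamma X+(\eta/\mu)^{1/2}\|u\|_A\lesssim\eta\|f\|+\eta\mu^\gamma X+(\eta\|f\|X)^{1/2}.$$
Hence $X\lesssim\eta\|f\|$ for large $\mu$.
\end{proof}

\subsection{Bounded $\lambda$}

The geometry of $K$ plays no role here. We follow Agmon's compactness argument \cite{Ag}, and we use that $L_V$ has no positive eigenvalue. Indeed, under Assumption \ref{As:V}(a), an $L^2$ solution of $(-\Delta+V_\infty-\lambda)u=0$ near infinity, with $\lambda>0$, vanishes near infinity. This goes back to Kato, Agmon and Simon; see Steps 1 and 2 in the proof of \cite[Theorem 3]{KT}. An eigenfunction then vanishes on the connected set $\Omega$, by unique continuation for potentials in $L^{N/2}_\loc$ \cite{JK}.

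\begin{proposition}
\label{P:bounded}
Under Assumption \ref{As:zero}, $\|\one_{B_c}R_V(\lambda)\one_{B_c}\|$ stays bounded when a non-real $\lambda$ tends to any point $\lambda_*\in[0,\infty)$.
\end{proposition}

\begin{proof}
If not, for any fixed $d>c$ there are $\lambda_n\to\lambda_*$ and $f_n\to0$ in $L^2$, supported in $\overline{B_c}$, such that $u_n=R_V(\lambda_n)f_n$ satisfies $\|u_n\|_{L^2(B_d)}=1$. We show in both cases below that $(u_n)$ is bounded in $L^2_\loc$. By \eqref{cacc} and Rellich's theorem, a subsequence then converges in $L^2_\loc$ to some $u\ne0$, which is locally in $H^1_0(\Omega)$ and solves $(-\Delta+V)u=\lambda_*u$.

\emph{Case 1: $\lambda_*>0$.} Choose $d$ so that Lemma \ref{L:ext} applies. Then \eqref{ext} gives the bound in $L^2_\loc$. Since $\la f_n,u_n\ra\to0$, it also gives $\int_{|x|>b}w_\rho(|\nabla u|^2+|u|^2)\le C$, with $C$ independent of $\rho$. Letting $\rho\to\infty$, we see that $u$ is an eigenfunction of $L_V$, a contradiction.

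\emph{Case 2: $\lambda_*=0$.} We have
$$\theta u_n=(L_\infty-\lambda_n)^{-1}g_n,\qquad g_n=\theta f_n+[\Delta,\chi]u_n.$$
By \eqref{cacc}, $(g_n)$ is bounded in $L^2(B_c)$, and we may assume that $g_n\rightharpoonup g$. For compactly supported $h\in L^2$, Assumption \ref{As:V}(b) gives
$$\la\theta u_n,h\ra=\la g_n,(L_\infty-\bar\lambda_n)^{-1}h\ra\longrightarrow\la L_\infty^{-1}g,h\ra.$$
So $(u_n)$ is bounded in $L^2_\loc$, and $\theta u=L_\infty^{-1}g\in L^{2^*}$. This contradicts Assumption \ref{As:zero}.
\end{proof}

It follows that there is $\delta_0>0$ such that $L_V$ has no eigenvalue in $(-\delta_0,\infty)$, since an eigenfunction would vanish on $B_c$. As $V$ is form compact, $L_V$ has finitely many negative eigenvalues. By continuity, for a suitable $k_0>0$,
\begin{equation}
\label{negative}
\sup_{0<k\le k_0}\|\one_{B_{2c}}R_V(-k^2)\one_{B_{2c}}\|<\infty.
\end{equation}

\subsection{Spectral clusters}

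\begin{lemma}
\label{L:cluster}
Let Assumption \ref{As:zero} hold, and suppose that $\|\one_BR_V(\lambda)\one_B\|=O(\mu^{-\gamma})$ as $\mu\to\infty$, for every ball $B$. Let $I=[\mu^2-\eps,\mu^2+\eps]\subset(0,\infty)$ with $0<\eps\le1$, and $u\in\Ran\one_I(L_V)$. Then
\begin{align*}
\|u\|_{L^2(B)}+\la\mu\ra^{-1}\|\nabla u\|_{L^2(B)}&\lesssim|I|^{1/2}\la\mu\ra^{-\gamma/2}\|u\|,\\
\|u\|_{L^2(A)}+\la\mu\ra^{-1}\|\nabla u\|_{L^2(A)}&\lesssim|I|^{1/2}\la\mu\ra^{-1/2}\|u\|.
\end{align*}
\end{lemma}

\begin{proof}
We have $\one_I(L_V)\le2\eps\im R_V(\mu^2+i\eps)$. Hence, for any set $E$,
$$\|\one_E\one_I(L_V)\|^2\le|I|\,\|\one_ER_V(\mu^2+i\eps)\one_E\|.$$
The last norm is $O(\la\mu\ra^{-\gamma})$ for $E=B$, by the hypothesis and Proposition \ref{P:bounded}. It is $O(\la\mu\ra^{-1})$ for $E=A$, by \eqref{ext2}. This gives the bounds on $u$. Applying them to $u$ and $L_Vu$ on slightly larger sets, we get the bounds on $\nabla u$ from \eqref{cacc}.
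\end{proof}

\begin{remark}
\label{R:three}
Under Assumptions \ref{As:V}, \ref{As:zero} and \ref{As:K}, Lemma \ref{L:cluster} applies to $L_V$ by Proposition \ref{P:large}, and to $L_0$ by Remark \ref{R:zero}. It always applies to $L_\infty$. Indeed, this is the case $K=\emptyset$, where the free cut-off resolvent is $O(\mu^{-1})$, and Assumption \ref{As:zero} again follows from Remark \ref{R:zero}. For $L_0$ and $L_\infty$ we have $P_c=1$.
\end{remark}

\section{Dispersive estimates for the wave equation}
\label{S:wave}

We work under the hypotheses of Theorem \ref{T:wave}. Fix $k\in2^\Z$ and $h\in\Ran\one_{[k,2k)}(\sqrt{L_V}P_c)$ with $\|h\|=1$, and let $u=e^{it\sqrt{L_V}}h$. The Fourier transform of $u$ in $t$ is supported in $[k,2k]$. By Lemma \ref{L:LP}, it suffices to prove
\begin{equation}
\label{goal}
\|u\|_{L^pL^q}\lesssim k.
\end{equation}
For functions with this time spectrum we use Bernstein's inequalities in $t$: the operator $\partial_t$ costs a factor $k$, and passing from $L^2_t$ to $L^p_t$ costs $k^{1/2-1/p}$.

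\subsection{$L^2$-integrability of the local energy}

A short spectral interval $J$ for $\sqrt L$ near $\mu$ corresponds to an interval of length comparable to $\mu|J|$ for $L$. By Lemmas \ref{L:cluster} and \ref{L:Kato}, we therefore have, for every ball $B$,
\begin{equation}
\label{LE}
\|u\|_{L^2L^2(B)}+\la k\ra^{-1}\|\nabla u\|_{L^2L^2(B)}\lesssim k^{1/2}\la k\ra^{-\gamma/2}.
\end{equation}
The same bound holds on $A$, with $\gamma$ replaced by $1$. Let $F_1=[\Delta,\chi]u$ and $F_2=V\chi u$. Using \eqref{Vchi}, we deduce
\begin{equation}
\label{sources}
\|F_1\|_{L^2L^2}\lesssim\big(k\la k\ra\big)^{1/2},\qquad\|F_2\|_{L^2L^2}\lesssim\big(k\la k\ra^\gamma\big)^{1/2}.
\end{equation}
The two parts of $u$ solve
\begin{equation}
\label{two}
(\partial_t^2+L_0)(\chi u)=-F_1-F_2,\qquad(\partial_t^2+L_\infty)(\theta u)=F_1.
\end{equation}

\subsection{Proof of Theorem \ref{T:wave}}

Let $(L,v)$ be either $(L_0,\chi u)$ or $(L_\infty,\theta u)$, and let $F$ be the corresponding right side in \eqref{two}. Define
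$$\tilde v=(L+k^2)^{-1}(k^2-\partial_t^2)v,\qquad\text{so that}\qquad v=\tilde v+(L+k^2)^{-1}F.$$

\emph{Step 1. The regularized solution.} We claim that
\begin{equation}
\label{tilde}
\|\tilde v\|_{L^pL^q}\lesssim k.
\end{equation}
Let $\Theta=k^2(L+k^2)^{-1}$. By Bernstein's inequality it is enough to estimate $\Theta v$. This function solves $(\partial_t^2+L)\Theta v=\Theta F$, and its initial data satisfy $\|\sqrt L\,\Theta v(0)\|+\|\partial_t\Theta v(0)\|\lesssim k$. For $0\le\sigma\le1$,
$$\sup_{\mu>0}\Big(\frac{k^2}{k^2+\mu^2}\Big)^2\mu\la\mu\ra^{-\sigma}\lesssim k\la k\ra^{-\sigma}.$$
Thus Lemmas \ref{L:cluster} and \ref{L:Kato}, applied to $L$, show that
$$\Big\|\int e^{\pm is\sqrt L}\,\Theta G(s)\,ds\Big\|\lesssim\big(k\la k\ra^{-\sigma}\big)^{1/2}\|G\|_{L^2L^2}.$$
Here $\sigma=1$ if $G$ is supported in $A$, and $\sigma=\gamma$ if $G$ is supported in $B_c$. By \eqref{sources}, the right side is $O(k)$ for both $G=F_1$ and $G=F_2$. Duhamel's formula, \eqref{W} for $L$ and Lemma \ref{L:CK} now give \eqref{tilde}.

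\emph{Step 2. High frequencies.} Let $k\ge k_0$. Since $\frac N2-\frac Nq=1+\frac1p<2$, the norm of $(L+k^2)^{-1}$ from $L^2$ to $L^q$ is $O(k^{1/p-1})$. For $L_0$ this follows from Young's inequality, because the kernel is dominated by the free one. For $L_\infty$ it follows from the Gagliardo--Nirenberg inequality, because $V_\infty$ is bounded and $L_\infty\ge0$. By \eqref{sources}, $\|F\|_{L^pL^2}\lesssim k^{3/2-1/p}$. Hence $\|v-\tilde v\|_{L^pL^q}\lesssim k^{1/2}\lesssim k$, and \eqref{goal} follows.

\emph{Step 3. Low frequencies.} Let $k\le k_0$. We first check that
\begin{equation}
\label{elliptic}
\|R_V(-k^2)g\|_{L^q}\lesssim\|g\|\qquad\text{if }\supp g\subset\overline{B_c}.
\end{equation}
Put $y=R_V(-k^2)g$. By \eqref{negative} and \eqref{cacc}, $\|y\|_{H^1(B_c)}\lesssim\|g\|$. Since $(L_\infty+k^2)(\theta y)=\theta g+[\Delta,\chi]y$ and $L_\infty\ge-c_0\Delta$, we get $\|\nabla(\theta y)\|\lesssim\|g\|$. So $\|y\|_{L^{2^*}}\lesssim\|g\|$. As $V\in L^N+L^\infty$, the function $(L_0+1)y=g+(1-k^2-V)y$ has norm $O(\|g\|)$ in $L^2+L^{2^*}$. The operator $(L_0+1)^{-1}$ maps this space to $L^q$, which proves \eqref{elliptic}.

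Now take $(L,v)=(L_\infty,\theta u)$. Since $V=V_\infty$ on the support of $\theta$,
$$(L_V+k^2)(u-\theta\tilde v)=(1-\theta^2)(k^2-\partial_t^2)u-[\Delta,\chi]\tilde v=:g,$$
and $g$ is supported in $B_c$. Applying \eqref{cacc} to $\tilde v$, and then \eqref{tilde} and \eqref{LE}, we obtain
$$\|g\|_{L^pL^2}\lesssim\|\tilde v\|_{L^pL^2(B_{2c})}+\|(k^2-\partial_t^2)u\|_{L^pL^2(B_{2c})}\lesssim k+k^{3-1/p}\lesssim k.$$
By \eqref{elliptic}, $\|u-\theta\tilde v\|_{L^pL^q}\lesssim k$. Together with \eqref{tilde} this gives \eqref{goal}. \qed

\section{Dispersive estimates for the Schr\"odinger equation}
\label{S:LS}

We prove Theorem \ref{T:LS}. Its last assertion is Proposition \ref{P:large}. Since $V$ is bounded, Duhamel's formula shows that \eqref{local} is equivalent to
\begin{equation}
\label{localV}
\|e^{-itL_V}h\|_{L^p([0,1],L^q)}\lesssim\|h\|.
\end{equation}

\subsection{The conditions are sufficient}

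Assume \eqref{localV} and \eqref{bounded}. Fix $\zeta\in C_0^\infty(A)$ equal to $1$ near $\supp\nabla\chi$. Lemma \ref{L:cluster} applies, with $\gamma=0$, to $L=L_V$ and to $L=L_\infty$. Since $\|\zeta u\|_{H^{1/2}}^2\le\|\zeta u\|\|\zeta u\|_{H^1}$, Lemma \ref{L:Kato} gives the smoothing estimate
\begin{equation}
\label{smoothing}
\|e^{-itL}P_ch\|_{L^2L^2(B_c)}+\|\zeta e^{-itL}P_ch\|_{L^2H^{1/2}}\lesssim\|P_ch\|.
\end{equation}
On bounded time intervals the projection can be omitted, as there are finitely many eigenfunctions and they belong to $H^1$.

Let $\varphi=e^{-itL_V}P_ch$ and $F=[\Delta,\chi]\varphi$. Then $F=\zeta F$, and $\|F\|_{L^2H^{-1/2}}\lesssim\|P_ch\|$ by \eqref{smoothing}. Moreover
$$(i\partial_t-L_\infty)(\theta\varphi)=-F,\qquad(i\partial_t-L_V)(\chi\varphi)=F.$$

\emph{Step 1. Far from the obstacle.} Combining \eqref{S} for $L_\infty$, the dual of \eqref{smoothing} for $L_\infty$, and Lemma \ref{L:CK}, we get $\|\theta\varphi\|_{L^pL^q}\lesssim\|P_ch\|$.

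\emph{Step 2. Near the obstacle.} For $n\in\Z$, choose $t_n\in[n-1,n]$ with $\|\chi\varphi(t_n)\|\le\|\chi\varphi\|_{L^2([n-1,n],L^2)}$. Write Duhamel's formula for $L_V$ starting from $t_n$. By \eqref{localV}, the dual of \eqref{smoothing} on $[n-1,n+1]$, and Lemma \ref{L:CK},
$$\|\chi\varphi\|_{L^p([n,n+1],L^q)}\lesssim\|\chi\varphi\|_{L^2([n-1,n],L^2)}+\|F\|_{L^2([n-1,n+1],H^{-1/2})}.$$
By \eqref{smoothing}, the right side has norm $O(\|P_ch\|)$ in $\ell^2(\Z)\subset\ell^p(\Z)$. This proves \eqref{S} for $L_V$.

\subsection{The conditions are necessary}

Assume \eqref{S} for $L_V$. Then \eqref{localV} holds, because the eigenfunctions are in $H^1_0\subset L^q$. It remains to prove \eqref{bounded}.

\emph{Step 1. Thin clusters do not concentrate.} Let $I=[\mu^2-\delta,\mu^2+\delta]\subset(0,\infty)$ and $h\in\Ran\one_I(L_V)$. Take a Schwartz function $\varrho$ with $\hat\varrho=1$ on $[-1,1]$. Then
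$$h=\int\delta\varrho(\delta t)\,e^{it\mu^2}e^{-itL_V}h\,dt.$$
By H\"older's inequality and \eqref{S}, $\|h\|_{L^q}\lesssim\delta^{1/p}\|h\|$. We can therefore fix $\delta\in(0,1]$, independent of $\mu$, such that
\begin{equation}
\label{half}
\|\one_{B_c}\one_I(L_V)\|\le\tfrac12.
\end{equation}

\emph{Step 2. The resolvent bound.} Let $\mu$ be large, $\supp f\subset\overline{B_c}$, $u=R_V(\lambda)f$ and $X=\|u\|_{L^2(B_c)}$. Put $g=[\Delta,\chi]u$, so that $(L_V-\lambda)(\chi u)=\chi f-g$. Since $\chi u$ is supported in $B_c$, \eqref{half} gives
$$\|\chi u\|\le2\|\one_{\R\setminus I}(L_V)\chi u\|.$$
For $s\notin I$ we have $|s-\lambda|\ge\frac\delta2|s-\mu^2-i|$. Hence
$$\|\chi u\|\lesssim\|R_V(\mu^2+i)(\chi f-g)\|\le\|f\|+\|R_V(\mu^2+i)g\|.$$
The function $g$ is supported in $A$, and $\|R_V(\mu^2+i)\|\le1$. So \eqref{ext2}, applied at the point $\mu^2+i$, yields
$$\|R_V(\mu^2+i)g\|^2=\im\la R_V(\mu^2+i)g,g\ra\lesssim\mu^{-1}\|g\|^2\lesssim\mu^{-1}\|u\|_A^2.$$
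Since $X\le\|\chi u\|+\mu^{-1}\|u\|_A$, we conclude from \eqref{ext1} that
$$X\lesssim\|f\|+\mu^{-1/2}\|u\|_A\lesssim\|f\|+(\|f\|X)^{1/2}+\mu^{-1/2}X.$$
Thus $X\lesssim\|f\|$ for large $\mu$, which is \eqref{bounded}. \qed

\section{A potential that destroys the wave estimates}
\label{S:counter}

We prove Theorem \ref{T:counter}. Write $x=(y,z)\in\R^2\times\R^{N-2}$. Let $K_1\subset[1,2]\times\R$ be a smooth compact convex body, symmetric in the second variable and containing the segment $\{1\}\times[-1,1]$. Define
$$K=\{(y,z):(|y|,|z|)\in K_1\},\qquad D=\{|y|<1,\ |z|<1\}\subset\Omega,$$
$$V=\Big(\log\frac1{1-|y|}\Big)^3\ \text{ on }D\cap\{|z|>\tfrac12\},\qquad V=0\ \text{ elsewhere}.$$
The obstacle is smooth, $\Omega$ is connected, and $V\in L^r$ for all $r<\infty$. Let $n=(n_y,n_z)$ be the unit normal pointing out of $K$. By convexity and symmetry, $z\cdot n_z=|z||n_z|$. Since $n_z$ is smooth and vanishes when $z=0$, we have
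\begin{equation}
\label{normal}
z\cdot n_z\gtrsim|n_z|^2\quad\text{on }\partial K.
\end{equation}
We fix $R_0$ with $K\subset B_{R_0}$ and keep the notation $A$, $\chi$, $\theta$ of Section \ref{S:resolvent}.

\subsection{The estimates hold without potential}

Let $u$ be a real solution of \eqref{wave} with $V=0$, $f=0$, data in $C_0^\infty(\Omega)$, and energy $1$.

\emph{Step 1. Morawetz estimates.} With its boundary term, \eqref{morawetz} gives
\begin{equation}
\label{morawetz_t}
\int_{-T}^T\!\int_\Omega\Big(2\nabla^2\phi(\nabla u,\nabla u)-\frac12\Delta^2\phi\,u^2\Big)+\int_{-T}^T\!\int_{\partial K}\partial_n\phi\,|\partial_nu|^2=-\Big[\int_\Omega\partial_tu\,Mu\Big]_{-T}^T.
\end{equation}
In dimension $j\ge3$, the function $\la\cdot\ra$ is strictly convex and
\begin{equation}
\label{bilap}
-\Delta^2\la\cdot\ra=(j-1)(j-3)\la\cdot\ra^{-3}+6(j-3)\la\cdot\ra^{-5}+15\la\cdot\ra^{-7}>0.
\end{equation}
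Take $\phi=\la z\ra$. The right side of \eqref{morawetz_t} is bounded, by Hardy's inequality in $\R^{N-2}$. By \eqref{normal} and \eqref{bilap}, the numbers
$$b_l^2=\int_{l-1}^{l+1}\Big(\int_{B_{c+1}}\big(|\nabla_zu|^2+u^2\big)+\int_{\partial K}|n_z|^2|\partial_nu|^2\Big)dt,\qquad l\in\Z,$$
satisfy $\sum b_l^2\lesssim1$.

Next take $\phi$ radial with $\phi'=\zeta(r)r/\la r\ra$, where $\zeta$ is as in the proof of Lemma \ref{L:ext}. This function is convex, vanishes near $K$, and equals $\la x\ra$ plus a constant for $r\ge a'$. So \eqref{morawetz_t} gives
$$\|\nabla u\|_{L^2L^2(A)}^2\lesssim1+\|u\|_{L^2L^2(B_c)}^2\lesssim1.$$
Thus $\theta u$ solves the wave equation on $\R^N$ with a source that is supported in $A$ and bounded in $L^2L^2$. By the Euclidean Strichartz and local energy estimates and Lemma \ref{L:CK}, as in \cite{SS00}, $\|\theta u\|_{L^pL^q}\lesssim1$ for every pair in \eqref{W}.

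\emph{Step 2. A bound at fixed times.} Let $v$ be $u$ or one of the derivatives $\partial_{z_i}u$. It solves the wave equation, and $|v|\le|n_z||\partial_nu|$ on $\partial K$. Let $t_0\in[l,l+1]$ and $g\in C_0^\infty(\Omega\cap B_c)$. Let $w$ solve the Dirichlet wave equation with $w(t_0)=0$ and $\partial_tw(t_0)=g$. For $|t-t_0|\le1$, $w$ is supported in $B_{c+1}$ and $\|w\|+\|\partial_tw\|\lesssim\|g\|$. Moreover, by the Rellich identity \cite{LLT}, $\|\partial_nw\|_{L^2((t_0-1,t_0)\times\partial K)}\lesssim\|g\|$.

Choose a cut-off $\kappa(t)$ equal to $0$ near $t_0-1$ and to $1$ near $t_0$. Green's formula gives
$$\int_\Omega v(t_0)g=\int_{t_0-1}^{t_0}\!\int_\Omega v\,(2\kappa'\partial_tw+\kappa''w)-\int_{t_0-1}^{t_0}\!\int_{\partial K}\kappa\,v\,\partial_nw=O(b_l\|g\|).$$
Hence $\|\nabla_z(\chi u)(t_0)\|\lesssim b_l$. Rescaling each variable in Sobolev's inequality gives $\|F\|_{L^{2^*}}\lesssim\prod_i\|\partial_iF\|^{1/N}$. Therefore
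$$a_l:=\sup_{l\le t\le l+1}\|\chi u(t)\|_{L^{2^*}}\lesssim b_l^{(N-2)/N},\qquad\text{and so}\qquad\sum_la_l^{2^*}\lesssim1.$$

\emph{Step 3. Interpolation.} By \cite{BSS} and finite speed of propagation, $\|\chi u\|_{L^{p_0}([l,l+1],L^{q_0})}\lesssim1$ for every pair $(p_0,q_0)$ as in \eqref{W} such that $\frac1{p_0}+\frac1{q_0}\le\frac12$. This condition holds for $p_0=N$. For a pair $(p,q)$ with $p\ge N+4$, H\"older's inequality then gives
$$\|\chi u\|_{L^p([l,l+1],L^q)}^p\le a_l^{p-N}\|\chi u\|_{L^N([l,l+1],L^{q_0})}^N\lesssim a_l^{p-N}.$$
Since $p-N\ge4>2^*$, we can sum over $l$. Together with Step 1, this proves \eqref{W} for $L_0$.

\subsection{The estimates fail with the potential}

\emph{Step 1. A barrier for whispering gallery modes.} Let $m$ be a large integer. Let $T_m$ be the Dirichlet Laplacian of the disc $\{|y|<1\}$, restricted to functions of angular momentum $m$. Its lowest eigenvalue $\tau_m$ is the square of the first positive zero of the Bessel function $J_m$, so $m^2\le\tau_m\le m^2+C_1m^{4/3}$. Also $T_m\ge m^2|y|^{-2}\ge m^2+2m^2(1-|y|)$. Put $\ell=(\log m)^3$ and $s=\ell/(16C_1m^{4/3})\le1$. Since $T_m-\tau_m\ge0$,
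$$T_m-\tau_m\ge s(T_m-\tau_m)\ge2sm^2(1-|y|)-\ell/16.$$
Let $\frac12<|z|<1$. Where $1-|y|\le m^{-1/2}$ we have $V\ge\ell/8$, and elsewhere $2sm^2(1-|y|)\ge\ell/8$. Thus
\begin{equation}
\label{barrier}
T_m+V(\cdot,z)\ge\tau_m+\ell/16\qquad\text{for }\tfrac12<|z|<1.
\end{equation}

\emph{Step 2. Quasimodes.} Let $e_m$ be a normalized ground state of $-\Delta+V$ on $D$, with Dirichlet conditions, among functions of angular momentum $m$ in $y$. Let $\lambda_m$ be its eigenvalue. A test function supported in $\{|z|<\frac12\}$ shows that $\tau_m\le\lambda_m\le\tau_m+C$. Put $\varrho=\exp\big(\frac{\sqrt\ell}8(|z|-\frac12)_+\big)$, and test the equation against $\varrho^2\bar e_m$. By \eqref{barrier},
$$\|\nabla_z(\varrho e_m)\|^2+\Big(\frac\ell{16}-\frac\ell{64}-C\Big)\|\varrho e_m\|_{L^2(|z|>1/2)}^2\le C.$$
Since $\sqrt\ell/\log m\to\infty$, both $e_m$ and $\nabla_ze_m$ are $O(m^{-\infty})$ in $L^2(|z|>\frac34)$. Multiply $e_m$ by a cut-off in $z$, equal to $1$ for $|z|\le\frac34$ and supported in $\{|z|<1\}$, and extend the result by zero. As $\{|y|=1,\ |z|\le1\}\subset K$, we obtain a function $h_m$ in the domain of $L_V$, supported in $\overline D$, with
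$$\|h_m\|\to1,\qquad\|(L_V-\lambda_m)h_m\|=O(m^{-\infty}).$$

\emph{Step 3. Conclusion.} Since $V\ge0$, $L_V$ has no eigenvalue, and $P_c=1$. By the spectral theorem, $\|\sqrt{L_V}h_m\|\lesssim m$ and
$$\big\|e^{it\sqrt{L_V}}h_m-e^{it\sqrt{\lambda_m}}h_m\big\|\le|t|\,O(m^{-\infty}).$$
So $\|e^{it\sqrt{L_V}}h_m\|_{L^q(D)}\gtrsim1$ for $|t|\le m^{p+1}$. If \eqref{W} held for $L_V$, we would get $m^{1+1/p}\lesssim m$, which is false for large $m$. \qed

\appendix

\section{The potential at infinity}
\label{A:infinity}

We prove Proposition \ref{P:examples}. Let $\zeta$ be a smooth nondecreasing function of $|x|$, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge R_0:=R+1$, where $R$ is large.

\subsection{Short-range potentials}

Take $V_\infty=V_2=\zeta V$. Its $L^{N/2}$ norm is small, so $L_\infty\ge-\frac12\Delta$. By \cite{KRS}, $(-\Delta-\lambda)^{-1}$ is bounded from $L^{(2^*)'}$ to $L^{2^*}$ uniformly in $\lambda$. A Neumann series gives the same for $L_\infty$. Thus, for compactly supported $g\in L^2$, the family $(L_\infty-\lambda)^{-1}g$ is bounded in $L^{2^*}$ and in $H^1_\loc$ as $\lambda\to0$. Any limit point $v\in L^{2^*}$ solves $L_\infty v=g$, so it equals $L_\infty^{-1}g$ by Remark \ref{R:zero}. This proves (b). The estimates \eqref{W} and \eqref{S} for $L_\infty$ are the case $K=\emptyset$ of Theorem \ref{T:DY}.

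\subsection{Long-range potentials}

Take $V_\infty=V_1=\zeta V+(1-\zeta)\sup_{|x|\ge R}V$. Then (a) holds with $2\beta=\nu$. Moreover $V_\infty\gtrsim\la x\ra^{-\nu}$ and $x\cdot\nabla V_\infty\le0$ on all of $\R^N$.

\emph{Step 1. Proof of {\rm(b)}.} Let $u=(L_\infty-\lambda)^{-1}g$ with $|\lambda|\le1$. As in Lemma \ref{L:ext}, $|\im\lambda|\|u\|\|\nabla u\|\lesssim|\la g,u\ra|$. So \eqref{morawetz} with $\phi=\la x\ra$, together with \eqref{bilap}, gives
$$\int\la x\ra^{-3}|\nabla u|^2+\la x\ra^{-7}|u|^2\lesssim|\la g,Mu\ra|+|\la g,u\ra|.$$
As $g$ has compact support, the left side is $O(\|g\|^2)$. Let $v$ be a limit point of $u$ as $\lambda\to0$, and $y=v-L_\infty^{-1}g$. Then $L_\infty y=0$ and $\la x\ra^{-7/2}y\in L^2$. Testing against $\varrho^2\bar y$, with $\varrho=(\rho^2+|x|^2)^{-2}$, we get
$$\int V_\infty\varrho^2|y|^2\le\int|\nabla\varrho|^2|y|^2\le\int\frac{16}{\rho^2+|x|^2}\,\varrho^2|y|^2.$$
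Since $\nu<2$, we have $16(\rho^2+|x|^2)^{-1}<V_\infty$ everywhere when $\rho$ is large. Hence $y=0$.

\emph{Step 2. Strichartz estimates.} Mizutani \cite{Mi} proved that a smooth potential $V_\infty\gtrsim\la x\ra^{-\nu}$ on $\R^N$ with the properties (LR) satisfies \eqref{S} for all pairs, including the endpoint $(2,2^*)$. As in the proof of \eqref{half}, the endpoint gives $\|\one_I(L_\infty)\|_{L^2\to L^{2^*}}\lesssim|I|^{1/2}$.

Let $u=e^{it\sqrt{L_\infty}}h$, with $h$ normalized and of frequency $k$ as in Section \ref{S:wave}. By Lemma \ref{L:Kato}, $\|Wu\|_{L^2L^2}\lesssim k^{1/2}\|W\|_{L^N}$ for every function $W(x)$. That is, $\|u\|_{L^{2^*}_xL^2_t}\lesssim k^{1/2}$. For $p\ge2^*$, the Minkowski and Bernstein inequalities give
$$\|u\|_{L^p_tL^{2^*}_x}\le\|u\|_{L^{2^*}_xL^p_t}\lesssim k^{1-1/p}.$$
Finally $u=(L_\infty+k^2)^{-1}(k^2-\partial_t^2)u$. Since $V_\infty\ge0$, the kernel of this resolvent is dominated by the free one, so its norm from $L^{2^*}$ to $L^q$ is $O(k^{1/p-2})$. Thus $\|u\|_{L^pL^q}\lesssim k$, and \eqref{W} follows from Lemma \ref{L:LP}. \qed

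\section{Three classical lemmas}
\label{A:tools}

\begin{lemma}[Kato \cite{Ka}]
\label{L:Kato}
Let $S$ be self-adjoint on $L^2$, and let $T$ be bounded from $L^2$ to a Hilbert space $Y$. If $\|T\one_J(S)\|^2\le C_0^2|J|$ for all intervals $J$, then
$$\|Te^{itS}h\|_{L^2(\R,Y)}\lesssim C_0\|h\|,\qquad\Big\|\int e^{-isS}T^*G(s)\,ds\Big\|\lesssim C_0\|G\|_{L^2(\R,Y)}.$$
\end{lemma}

By orthogonality, it is enough to check the hypothesis on short intervals.

\begin{lemma}[Christ and Kiselev \cite{CK}; see also \cite{SS00}]
\label{L:CK}
Let $Y,Z$ be Banach spaces, let $\mathcal K(t,s):Y\to Z$ depend continuously on $(t,s)$, and let $1\le r<p\le\infty$. If $G\mapsto\int\mathcal K(t,s)G(s)\,ds$ is bounded from $L^r(Y)$ to $L^p(Z)$, then so is $G\mapsto\int_{s<t}\mathcal K(t,s)G(s)\,ds$, with a norm larger by at most a factor $C(r,p)$.
\end{lemma}

When the operators to which we apply these two lemmas are unbounded, we first insert a cut-off to a compact spectral interval and then pass to the limit.

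\begin{lemma}
\label{L:LP}
Let $2\le p,q<\infty$. For $k\in2^\Z$, let $u_k\in L^pL^q$ have its Fourier transform in $t$ supported in $[k,2k]$. Then $\|\sum u_k\|_{L^pL^q}^2\lesssim\sum\|u_k\|_{L^pL^q}^2$.
\end{lemma}

This is the Littlewood--Paley inequality on $\R$ for $L^q$-valued functions \cite{BCP}, followed by Minkowski's inequality.

\end{document}
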